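\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\subseteq}

\begin{document}
\title{New upper bounds for acute sets in the cube and separating codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices of the $N$-dimensional cube is acute if any three of them form an acute triangle. Such sets were introduced by Erd\H{o}s and F\"uredi in 1983, and they are the same objects as binary $(2,1)$-separating codes. Counting private patterns bounds their size by $O(2^{N/2})$, and it has been a long-standing problem whether this exponent can be lowered. In this paper we show that it can.

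Firstly, we prove that an acute set in the cube has at most $(\sqrt2-c)^N$ points for large $N$, where $c>0$ is an absolute constant. Secondly, we prove that over every alphabet of size $q$ the rate of $(2,1)$-separating codes is at most $1/2-q^{-O(1)}$. Algebraic geometry codes show that the polynomial form of this gap is correct. Thirdly, we deduce that for every separating type $\{w_1,\ldots,w_t\}$ with $u=\sum w_i\ge3$, the general upper bound $1/(u-1)$ on the rate is not attained over any fixed alphabet.
\end{abstract}

\section{Introduction}

Separating codes go back to the 1969 work of Friedman, Graham and Ullman \cite{FGU} on asynchronous circuits. Their simplest nontrivial case has been rediscovered several times. Erd\H{o}s and F\"uredi \cite{EF} used it to find exponentially many points of $\mathbb{R}^N$ that determine only acute angles. K\"orner \cite{Korner} studied it as the problem of points in general position in the Hamming space. In digital fingerprinting the same objects are known as $2$-frameproof codes \cite{BS,BL03}.

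Let $F$ be an alphabet of size $q\ge2$ and write $[N]=\{1,\ldots,N\}$. A code of length $N$ is a set $\C\s F^N$. For $x,z\in F^N$ we put
$$\Delta(x,z)=\{i\in[N]:x_i\ne z_i\}.$$
The pattern of $x$ on a set $V\s[N]$ is its restriction $x|_V$. A pattern of a codeword is \emph{private} if no other codeword has the same pattern on $V$. The objects of this paper are defined as follows.

\begin{definition}
Let $\C\s F^N$ be a code.
\begin{enumerate}
\item[1)] $\C$ is $(2,1)$-separating if $\Delta(x,y)\cap\Delta(x,z)\ne\emptyset$ for all distinct $x,y,z\in\C$.
\item[2)] For $F=\{0,1\}$, $\C$ is acute if $(y-x)\cdot(z-x)>0$ for all distinct $x,y,z\in\C$.
\item[3)] For $t\ge2$ and positive integers $w_1,\ldots,w_t$, $\C$ is separating of type $\{w_1,\ldots,w_t\}$ if for all pairwise disjoint $C_1,\ldots,C_t\s\C$ with $|C_a|=w_a$ there is a coordinate $i$ at which the sets $\{x_i:x\in C_a\}$, $1\le a\le t$, are pairwise disjoint.
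\end{enumerate}
\end{definition}

For binary vectors $(y-x)\cdot(z-x)=|\Delta(x,y)\cap\Delta(x,z)|$, so the first two notions coincide when $q=2$. The third notion, also called a separating hash family, gives the first one for the type $\{1,2\}$. We denote the largest sizes in 1) and 3) by $M(N,q)$ and $M(N,q;w_1,\ldots,w_t)$, and we put
$$R(q)=\limsup_{N\to\infty}\frac{\log_qM(N,q)}{N}.$$

When $N$ is fixed and $q$ grows, $M(N,q)$ is known asymptotically \cite{BL03}. Much less is known when $q$ is fixed and $N$ grows. In the binary case the best bounds that we know of are
$$0.20756\ldots\le R(2)\le\frac12 .$$
The lower bound is due to Randriambololona \cite{Ran} and slightly exceeds the probabilistic bound of \cite{EF}. The upper bound appears in \cite{Korner}. Our purpose is to answer the following question.

\begin{question}\label{q}
Is $R(2)<1/2$? More generally, is $R(q)<1/2$ for every $q$?
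\end{question}

For linear codes the answer is easily seen to be yes, since the minimum distance of a linear $(2,1)$-separating code is at least its dimension \cite{CL}. That argument uses translation invariance and does not apply to general codes.

We start from the idea with which Shangguan, Ma and Ge \cite{SMG} bounded parent-identifying codes and traceability codes of fixed length. Only few codewords can own a private pattern on a given set of coordinates, while codewords with shared patterns can be assembled into a forbidden configuration. Earlier forms of this idea are found in \cite{EFF,BL03,AS}. Applied directly, it gives exactly $R(q)\le1/2$. We apply it instead to control the Fourier spectrum of a code that comes close to this bound, and we then reach a contradiction by a rank argument.

The paper has three more sections. In Section II we answer Question \ref{q} positively for all $q$. In Section III we extend the result to all separating types. Section IV lists what remains open.

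\section{Acute sets and $(2,1)$-separating codes}

If the coordinates are split into two halves, then every word of a $(2,1)$-separating code has a private pattern on one of them. This gives the known bound.

\begin{theorem}[\cite{Korner,BL03}]\label{old}
$M(N,q)\le q^{\lceil N/2\rceil}+q^{\lfloor N/2\rfloor}$.
\end{theorem}

Our main result improves it by an exponential factor.

\begin{theorem}\label{main}
There is an absolute constant $K_0$ with the following property. Let $q\ge2$ and $\gamma=q^{-K_0}$. Then for all sufficiently large $N$,
$$M(N,q)\le q^{N/(2+\gamma)}.$$
In particular, there is $c>0$ such that for large $N$ every acute subset of $\{0,1\}^N$ has at most $(\sqrt2-c)^N$ points.
\end{theorem}

The dependence on $q$ has the right form. A code of minimum distance greater than $N/2$ is $(2,1)$-separating. If $q$ is the square of a prime power, the Tsfasman--Vl\u{a}du\c{t}--Zink bound \cite{TVZ} provides such codes of rate at least $1/2-1/(\sqrt q-1)-o(1)$. For these $q$ we therefore have
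$$\frac{1}{6q^{K_0}}\le\frac12-R(q)\le\frac1{\sqrt q-1}.$$

\subsection{Proof of Theorem \ref{main}}

The plan is as follows. For two codewords $x,z$ we take a weighted count of the codewords that agree with $x$ on $\Delta(x,z)$. It is usually large for $z=x$. For $z\ne x$ only $x$ itself is counted, so these counts form a nearly diagonal matrix. If the code has almost $q^{N/2}$ words, we show that this matrix is also close to a matrix of small rank.

We first recall some standard notions; see \cite[Chapter 8]{OD}. Inner products and norms of real functions on $F^N$ are taken with respect to the uniform probability measure, and $\|\cdot\|$ is the $2$-norm. Every function has an orthogonal decomposition $\phi=\sum_{U\s[N]}\phi_U$, where $\phi_U$ depends only on the coordinates in $U$ and has mean zero in each of them. The degree of $\phi$ is the largest $|U|$ with $\phi_U\ne0$. Averaging $\phi$ over the coordinates outside $V$ gives $P_V\phi=\sum_{U\s V}\phi_U$. If $V$ contains each coordinate independently with probability $\rho$, then
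$$T_\rho\phi:=\E_VP_V\phi=\sum_U\rho^{|U|}\phi_U .$$
Two known inequalities will be used.

\begin{lemma}\label{tools}
\begin{enumerate}
\item[1)] {\rm(Hypercontractivity, \cite[Chapter 10]{OD})} If $\phi$ has degree at most $d$, then $\|\phi^2\|\le(3\sqrt q)^d\|\phi\|^2$.
\item[2)] {\rm(See \cite{Alon})} Every real square matrix $H$ satisfies $(\operatorname{tr}H)^2\le\operatorname{rank}(H)\sum_{x,z}H_{xz}^2$.
\end{enumerate}
\end{lemma}

The second inequality does not need symmetry, since $|\operatorname{tr}H|$ is at most the sum of the singular values of $H$.

From now on $\C$ is a $(2,1)$-separating code of size $M$. Let $f$ be $q^N/M$ times its indicator function, and put $p_V=P_Vf$. Thus
$$p_V(x)=\frac{q^{|V|}}{M}\,\bigl|\{y\in\C:y|_V=x|_V\}\bigr|.$$
Let $B_s$ be the number of ordered pairs of codewords at distance $s$. The separating property enters the proof only through the next lemma.

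\begin{lemma}\label{private}
Let $V\s[N]$.
\begin{enumerate}
\item[1)] If $x,z\in\C$ are distinct and $\Delta(x,z)\s V$, then $x|_V$ is private.
\item[2)] At most $4Nq^{|V|+1}$ ordered pairs of distinct codewords satisfy $\Delta(x,z)\s V$.
\item[3)] $B_s\binom ts\le4Nq^{t+1}\binom Ns$ for $1\le s\le t\le N$.
\item[4)] $\|p_V\|^2=\E_{x\in\C}\,p_V(x)\le q^{|V|}/M+4Nq^{N+1}/M^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) If a codeword $y\ne x$ agrees with $x$ on $V$, then $y\ne z$ and $\Delta(x,y)\cap\Delta(x,z)=\emptyset$, which is forbidden.

2) Group the codewords into classes according to their patterns outside $V$. A class $\Phi$ with at least two members satisfies $2q^i\le|\Phi|<2q^{i+1}$ for some $0\le i<|V|$. Fix $i$ and an $i$-subset $V'\s V$. At most $q^i\le|\Phi|/2$ members of such a class are alone in it with their pattern on $V'$. By 1), each of the other members has a private pattern on $V\setminus V'$. There are only $q^{|V|-i}$ patterns on that set, so the classes with this value of $i$ contain at most $2q^{|V|-i}$ codewords in total. They contribute at most $4q^{|V|+1}$ pairs. Now sum over $i$.

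3) Average 2) over all $t$-sets $V$. A given $s$-set lies in $V$ with probability $\binom ts/\binom Ns$.

4) Both sides of the equality are $q^{|V|}/M^2$ times the number of ordered pairs of codewords, equal or not, that agree on $V$. Apply 2) to $[N]\setminus V$.
\end{proof}

We now fix the parameters. Let $K$ be a large absolute constant, and put
$$b=q^7,\qquad \kappa=\frac1{2b},\qquad k=\Bigl\lfloor\frac N{4b^2}\Bigr\rfloor,\qquad \delta=q^{-K},$$
$$\theta=\delta^4,\qquad j=\delta^5N,\qquad l=\lceil\delta^6N\rceil,\qquad m=\lceil N/2+j\rceil,\qquad\eta=e^{-\theta k/(4q)}.$$
All constants in $O(\cdot)$ are absolute; in particular they do not depend on $K$ or $q$. We take $N$ large in terms of $K$ and $q$, and $o(\cdot)$ refers to $N\to\infty$. Polynomial factors in $N$ are absorbed in $q^{O(l)}$. Since $k\ge N/(5q^{14})$, we can choose $K$ so that for every $q\ge2$, and for the finitely many implicit constants that occur below,
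\begin{equation}\label{scales}
\theta N\le k/8,\qquad \delta^{-O(l)}\le e^{\delta^5k}\le q^{j/2},\qquad q^{O(j)}\eta=o(1).
\end{equation}

We will derive a contradiction from the assumption
\begin{equation}\label{assume}
M=\lceil q^{N/2-l}\rceil .
\end{equation}
Subcodes of separating codes are separating, so this gives $M(N,q)\le q^{(1/2-\delta^6)N}$ and proves the theorem with $K_0=6K$. By \eqref{assume} and Lemma \ref{private},
\begin{equation}\label{l2}
\|p_V\|^2\le q^{|V|}/M+q^{O(l)}\quad\text{for all }V,\qquad\text{and}\qquad q^m/M\le q^{O(j)}.
\end{equation}

Write $Z_v=\sum_{|U|=v}\|f_U\|^2$. Averaging \eqref{l2} over sets of size about $N/2$ bounds $Z_v$ by roughly $2^vq^{O(l)}$ for small $v$. We need a base strictly smaller than $2$. As in the Elias--Bassalygo bound, the gain comes from allowing a few errors besides the erasures.

\begin{lemma}\label{gap}
For $0\le v\le k$ we have $Z_v\le q^{O(l)}\bigl(\frac2{1+2\kappa}\bigr)^v$.
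\end{lemma}

\begin{proof}
Let $1\le s\le N/2$ and $t=\lfloor sq/(q-1)\rfloor$, so that $s\le t\le N$. Then $s$ is a mode of the binomial distribution with parameters $t$ and $1-1/q$, and hence $\binom ts(q-1)^s\ge q^t/(t+1)$. Part 3) of Lemma \ref{private} gives
\begin{equation}\label{dist}
B_s\le4qN(N+1)\binom Ns(q-1)^s\qquad(1\le s\le N/2).
\end{equation}

Put $\nu=\lfloor\frac N{2b}(1+\frac7b)\rfloor$ and choose $\nu$ disjoint blocks of $b$ coordinates uniformly at random. Consider the following random step on $F^N$. Every coordinate outside the blocks is resampled uniformly. In each block, one uniformly chosen coordinate is changed to a uniformly chosen different symbol. The transition matrix $S$ of this step is symmetric, so
$$\|Sf\|^2=\frac{q^N}{M^2}\sum_{x,z\in\C}S^2(x,z).$$
One step is uniform on $q^{N-\nu b}(b(q-1))^\nu\ge q^{N-\nu(b-7)}\ge q^{N/2}$ words. Thus $S^2(x,x)\le q^{-N/2}$. Two steps change at most $N-\nu(b-2)\le N/2$ coordinates. After averaging over the blocks, $S^2(x,z)$ depends only on $s=|\Delta(x,z)|$ and equals $\sigma_s/\bigl(\binom Ns(q-1)^s\bigr)$, where $\sigma_s\ge0$ and $\sum_s\sigma_s=1$. Therefore \eqref{dist} yields
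$$\E\|Sf\|^2\le\frac{q^{N/2}}M+4qN(N+1)\frac{q^N}{M^2}\le q^{O(l)}.$$

On the other hand, $Sf_U=\lambda_Uf_U$. Here $\lambda_U=0$ unless $U$ is covered by the blocks, and in that case $\lambda_U$ is the product of $1-\frac{q|U\cap Q|}{(q-1)b}$ over all blocks $Q$. Let $|U|=v\le k$. The elements of $U$ fall in $v$ different blocks with probability at least
$$\Bigl(\frac{(\nu-v)b}N\Bigr)^v\ge\Bigl(\frac{1+6/b}2\Bigr)^v,$$
and then $\lambda_U^2\ge(1-4/b)^v$. Since $(1+6/b)(1-4/b)\ge1+1/b$, we get $\E\lambda_U^2\ge((1+2\kappa)/2)^v$. The lemma follows from $\|Sf\|^2=\sum_U\lambda_U^2\|f_U\|^2$.
\end{proof}

Next we choose a set $\Gamma$ of $m$ coordinates. A \emph{fibre} is a class of codewords with a common pattern outside $\Gamma$. Put $m_0=(m-k/2)/q$. An ordered pair of distinct codewords in one fibre is \emph{ordinary} if they agree in at least $m_0$ coordinates of $\Gamma$, and \emph{exceptional} otherwise.

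\begin{lemma}\label{gamma}
There is an $m$-set $\Gamma\s[N]$ such that
\begin{enumerate}
\item[1)] $\sum_{U\s\Gamma,\,|U|\le k}(1+\kappa)^{|U|}\|f_U\|^2\le q^{O(l)}$,
\item[2)] $\sum_{U:\,|U\cap\Gamma|\le8l}\|f_U\|^2\le q^{O(l)}$,
\item[3)] there are at most $Mq^{O(j)}\eta$ exceptional pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
By Markov's inequality it suffices to prove each bound in expectation for a uniformly random $m$-set $\Gamma$.

1) A $v$-set lies in $\Gamma$ with probability at most $(m/N)^v$. For large $K$ we have $(1+\kappa)m/N\le(1+2\kappa)/2$, so Lemma \ref{gap} applies.

2) Let $|U|=v$. The probability that $|U\cap\Gamma|\le8l$ is at most
$$\sum_{i\le8l}\binom vi2^{i-v}\le\sum_{i\le8l}\Bigl(\frac2\kappa\Bigr)^i\Bigl(\frac{1+\kappa}2\Bigr)^v\le q^{O(l)}\Bigl(\frac{1+\kappa}2\Bigr)^v.$$
By Lemma \ref{gap}, the sets with $v\le k$ contribute at most $q^{O(l)}$.

For $v>k$, let $\pi_a(v)=\binom av/\binom Nv$ be the probability that a random $a$-set contains $U$. Put $a=\lfloor N/2\rfloor$ and $a'=N-m+8l$, so that $a'\le(1-\delta^5)a$. Adding a random $8l$-subset of $\Gamma$ to $[N]\setminus\Gamma$ produces a uniformly random $a'$-set. If $|U\cap\Gamma|\le8l$, this set contains $U$ with probability at least $1/\binom N{8l}$. Hence, by \eqref{scales},
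$$\Pr(|U\cap\Gamma|\le8l)\le\binom N{8l}\pi_{a'}(v)\le\binom N{8l}e^{-\delta^5k}\pi_a(v)\le\pi_a(v).$$
The sum $\sum_v\pi_a(v)Z_v$ is the average of $\|p_V\|^2$ over all $a$-sets $V$. By \eqref{l2} it is at most $q^{O(l)}$.

3) Put $w=\lceil\theta N/q\rceil$, so that $qw\le k/4$ and $m+w\le N$. Let $m-m_0<s\le m$. Apply part 3) of Lemma \ref{private} with $t=m+w$. The expected number of pairs at distance $s$ that lie in one fibre is
$$B_s\frac{\binom ms}{\binom Ns}\le4Nq^{m+1}\prod_{i=1}^w\frac{q(m-s+i)}{m+i}\le4Nq^{m+1}\Bigl(1-\frac k{4m}\Bigr)^w\le4Nq^{m+1}\eta .$$
Sum over $s$ and use \eqref{l2}.
\end{proof}

Fix such a set $\Gamma$. Functions on $F^\Gamma$ will also be regarded as functions on $F^N$. Put $D=Mq^{m-N}$, so that $q^{j-l}\le D\le q^{O(j)}$. Write
$$p=p_\Gamma=g+h,\qquad g=\sum_{U\s\Gamma,\,|U|\le k}f_U .$$
By \eqref{l2} we have $\|h\|^2\le\|p\|^2\le q^{O(j)}$.

For $x,z\in F^N$, form a random set $E$ by taking each $i\in\Gamma$ with $x_i=z_i$ independently with probability $\theta$. For a function $\phi$ on $F^\Gamma$, define
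\begin{equation}\label{kernel}
G_\phi(x,z)=\E_E\,(P_{\Gamma\setminus E}\,\phi)(x)=\sum_{U\s\Gamma}\phi_U(x)\prod_{i\in U}\bigl(1-\theta\,\mathbf 1[x_i=z_i]\bigr).
\end{equation}
The weighted count announced above is $G_p$. Note that $G_g=G_p-G_h$ and $G_\phi(x,x)=T_{1-\theta}\phi(x)$.

We expand $G_g(x,z)$ as a function of $z$. Put $\rho=1-\theta/q$ and $\xi_i=1/q-\mathbf 1[x_i=z_i]$. The $i$-th factor in \eqref{kernel} equals $\rho+\theta\xi_i$, and so
\begin{equation}\label{expand}
G_g(x,z)=\sum_{W\s\Gamma}a_W(x)\prod_{i\in W}\xi_i,\qquad a_W=\Bigl(\frac\theta\rho\Bigr)^{|W|}T_\rho\, g^W,\qquad g^W=\sum_{U\supseteq W}g_U .
\end{equation}
For fixed $x$, the function $\xi_i$ of $z_i$ has mean zero and absolute value at most $1$. We now delete the codewords at which any of the relevant quantities is atypical.

\begin{lemma}\label{good}
There is $X\s\C$ with $|X|\ge M/2$ such that every $x\in X$ satisfies the following.
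\begin{enumerate}
\item[1)] The fibre of $x$ has at most $q^{O(l)}D$ members.
\item[2)] $G_g(x,x)\ge1/15$.
\item[3)] $\sum_{|W|=v}a_W(x)^2\le q^{O(l)}(q^{10}\theta^2)^v$ for every $v\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Markov's inequality five times, and each time we delete at most $M/10$ codewords.

The fibre of $x$ has size $D\,p_{[N]\setminus\Gamma}(x)$. By \eqref{l2} its mean over $x\in\C$ is at most $q^{O(l)}D$. The first deletion gives 1).

For every $V$, the mean of $1/p_V$ over $\C$ is $q^{-|V|}$ times the number of patterns that occur on $V$, so it is at most $1$. The function $T_{1-\theta}p$ is an average of functions $p_V$. By convexity, the mean of $1/T_{1-\theta}p$ over $\C$ is also at most $1$. The second deletion ensures $T_{1-\theta}p(x)\ge1/10$. Moreover,
$$\E_{x\in\C}|T_{1-\theta}h(x)|=\langle p,|T_{1-\theta}h|\rangle\le\|p\|\,e^{-\theta k}\|h\|=o(1).$$
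The third deletion ensures $|T_{1-\theta}h(x)|\le1/30$, which gives 2).

Let $V$ contain each element of $\Gamma$ independently with probability $\rho^2$. As $1-\rho^2\ge\theta/q$, we have $\E_Vq^{|V|}\le q^me^{-\theta m/(2q)}\le q^m\eta$. So \eqref{scales} and \eqref{l2} give
$$\E_{x\in\C}T_{\rho^2}p(x)=\E_V\|p_V\|^2\le q^{O(l)}.$$
The fourth deletion leaves a set $X_0$ on which $T_{\rho^2}p\le q^{O(l)}$.

Put $\tau_x(y)=\prod_{i\in\Gamma}(1-\rho+\rho q\,\mathbf 1[x_i=y_i])$. Then $T_\rho\phi(x)=\langle\tau_x,\phi\rangle$ for every $\phi$ on $F^\Gamma$. The Gram matrix of the functions $\tau_x$, $x\in X_0$, has nonnegative entries. The sum of its row $x$ is at most
$$\sum_{y\in\C}\langle\tau_x,\tau_y\rangle=M\,T_{\rho^2}p(x)\le Mq^{O(l)}.$$
Its largest eigenvalue is therefore at most $Mq^{O(l)}$. Equivalently,
$$\sum_{x\in X_0}(T_\rho\phi(x))^2\le Mq^{O(l)}\|\phi\|^2$$
for every $\phi$ on $F^\Gamma$. Apply this to each $g^W$ and use part 1) of Lemma \ref{gamma}:
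$$\sum_{x\in X_0}\sum_W\kappa^{|W|}\bigl(T_\rho\,g^W(x)\bigr)^2\le Mq^{O(l)}\sum_U(1+\kappa)^{|U|}\|g_U\|^2\le Mq^{O(l)}.$$
After the fifth deletion the inner sum is at most $q^{O(l)}$ for each remaining $x$. This gives 3), because $1/(\rho^2\kappa)\le8q^7\le q^{10}$.
\end{proof}

The next lemma shows that $G_g$ is small off the diagonal. Here private patterns are used for the second time. They are pairwise distinct, so a sum over their owners is bounded by a sum over all patterns. The weighting is in the spirit of Meshulam's bound for subcubes with private vertices \cite{Mesh}.

\begin{lemma}\label{off}
The sum of $G_g(x,z)^2$ over all ordinary pairs $(x,z)$ with $x\in X$ is $o(M)$.
\end{lemma}

\begin{proof}
We bound $G_p$ and $G_h$ separately. Let $(x,z)$ be ordinary. Every possible set $E$ in \eqref{kernel} satisfies $\Delta(x,z)\s\Gamma\setminus E$. So $x|_{\Gamma\setminus E}$ is private, which means that $p_{\Gamma\setminus E}(x)=q^{m-|E|}/M$. Hence
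$$0\le G_p(x,z)\le\frac{q^m}M\Bigl(1-\theta+\frac\theta q\Bigr)^{m_0}\le q^{O(j)}\eta .$$
By Lemma \ref{good} there are at most $Mq^{O(j)}$ pairs in our sum, so the sum of $G_p(x,z)^2$ is $o(M)$.

For $G_h$, Jensen's inequality gives
$$G_h(x,z)^2\le e^{-\theta m_0}\sum_{E\s\Gamma\setminus\Delta(x,z)}\Bigl(\frac\theta{1-\theta}\Bigr)^{|E|}\bigl(P_{\Gamma\setminus E}\,h(x)\bigr)^2.$$
Sum this over the pairs and fix $E$. Each $x$ occurs with at most $q^{O(j)}$ words $z$. All the words $x$ that occur have private patterns on $\Gamma\setminus E$, so the sum of $(P_{\Gamma\setminus E}\,h(x))^2$ over them is at most $q^{m-|E|}\|P_{\Gamma\setminus E}\,h\|^2$. With $\beta=\theta/(q(1-\theta))$, the total is at most
\begin{align*}
q^{m+O(j)}e^{-\theta m_0}\sum_{E\s\Gamma}\beta^{|E|}\|P_{\Gamma\setminus E}\,h\|^2
&=q^{m+O(j)}e^{-\theta m_0}\sum_{U\s\Gamma}(1+\beta)^{m-|U|}\|h_U\|^2\\
&\le Mq^{O(j)}e^{\beta(m-k)-\theta m_0},
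\end{align*}
since $h_U=0$ for $|U|\le k$. From $\theta m\le k/4$ we get $\beta(m-k)\le\theta(m-3k/4)/q$. Thus the last exponential is at most $\eta$, and the total is $o(M)$ by \eqref{scales}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Split the sum in \eqref{expand} as
$$G_g=L+R_1+R_2,$$
where the three parts contain the terms with $|W|\le l$, with $l<|W|\le4l$, and with $|W|>4l$.

Let $x\in X$ and $v>l$, so that $N/v\le\delta^{-6}$. By the Cauchy--Schwarz inequality and Lemma \ref{good},
$$\sum_{|W|=v}|a_W(x)|\le q^{O(l)}\Bigl(\frac{eN}v\,q^{10}\delta^8\Bigr)^{v/2}\le q^{O(l)}(q^6\delta)^v.$$
We sum these bounds over $v$. For $L$ we use instead that it has at most $(eN/l)^l$ terms, each of size at most $q^{O(l)}$. For all $x\in X$ and all $z$, this gives
\begin{equation}\label{point}
|R_1(x,z)|\le q^{O(l)}\delta^l,\qquad|R_2(x,z)|\le q^{O(l)}\delta^{4l},\qquad|L(x,z)|\le q^{O(j)}.
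\end{equation}
For large $K$ the first two bounds are $o(1)$. Hence $L(x,x)\ge1/20$ for all $x\in X$.

The pointwise bound on $R_1$ is too weak off the diagonal, so we improve it on average. By orthogonality and Lemma \ref{good}, $\|R_1(x,\cdot)\|^2\le q^{O(l)}\delta^{8l}$. The function $R_1(x,\cdot)$ has degree at most $4l$. Its square therefore has degree at most $8l$, and has norm at most $q^{O(l)}\delta^{8l}$ by Lemma \ref{tools}.

For a pattern $\omega$ outside $\Gamma$, let $\Phi_\omega$ be its fibre, which may be empty. Let $f^\omega$ be the function on $F^\Gamma$ obtained from $f$ by fixing $\omega$. Let $Y_\omega$ be the norm of the part of $f^\omega$ of degree at most $8l$. Every function $\psi$ on $F^\Gamma$ of degree at most $8l$ satisfies
$$\sum_{z\in\Phi_\omega}\psi(z)=D\langle f^\omega,\psi\rangle\le DY_\omega\|\psi\|.$$
We use this with $\psi=R_1(x,\cdot)^2$, and also with $\psi=1$, which gives $|\Phi_\omega|\le DY_\omega$. The mean of $Y_\omega^2$ over the $q^{N-m}$ patterns $\omega$ is exactly the sum in part 2) of Lemma \ref{gamma}. Since $Dq^{N-m}=M$, we obtain
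\begin{equation}\label{r1}
\sum_\omega\ \sum_{x\in X\cap\Phi_\omega}\ \sum_{z\in\Phi_\omega}R_1(x,z)^2\le q^{O(l)}\delta^{8l}D^2\sum_\omega Y_\omega^2\le MD\,q^{O(l)}\delta^{8l}.
\end{equation}
The same final bound holds for $R_2$, by \eqref{point} and part 1) of Lemma \ref{good}.

Now define a matrix $H$ with rows and columns indexed by $X$:
$$H_{xz}=\begin{cases}L(x,z)/L(x,x)&\text{if $x$ and $z$ lie in the same fibre,}\\0&\text{otherwise.}\end{cases}$$
We estimate $\sum H_{xz}^2$. The diagonal contributes $|X|\le M$. The exceptional pairs contribute $o(M)$, by part 3) of Lemma \ref{gamma}, \eqref{point} and \eqref{scales}. For the ordinary pairs we use $L^2\le3(G_g^2+R_1^2+R_2^2)$, together with Lemma \ref{off} and \eqref{r1}. Altogether,
\begin{equation}\label{upper}
\sum_{x,z}H_{xz}^2\le2M+MD\,q^{O(l)}\delta^{8l}.
\end{equation}

All the functions $L(x,\cdot)$ lie in the space of functions on $F^\Gamma$ of degree at most $l$. Its dimension $r$ satisfies
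$$r\le(eqN/l)^l\le q^{O(l)}\delta^{-6l}\le q^{j/2}.$$
The matrix $H$ is block diagonal, with at most $q^{N-m}$ blocks of rank at most $r$. Its trace is $|X|\ge M/2$. By Lemma \ref{tools},
\begin{equation}\label{lower}
\sum_{x,z}H_{xz}^2\ge\frac{M^2}{4rq^{N-m}}=\frac{MD}{4r}.
\end{equation}
Since $D/r\ge q^{j/2-l}\to\infty$, comparing \eqref{upper} with \eqref{lower} gives
$$1\le r\,q^{O(l)}\delta^{8l}\le q^{O(l)}\delta^{2l}=q^{(O(1)-2K)l}.$$
The implicit constant does not depend on $K$, so this is false when $K$ is large. Thus \eqref{assume} is impossible, and the theorem is proved.
\end{proof}

\section{Separating codes of arbitrary type}

Throughout this section $t\ge2$ and $u=w_1+\cdots+w_t$. The following general bound is due to Blackburn, Etzion, Stinson and Zaverucha.

\begin{theorem}[\cite{BESZ}]\label{shfold}
$M(N,q;w_1,\ldots,w_t)\le c_u\,q^{\lceil N/(u-1)\rceil}$, where $c_u$ depends only on $u$.
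\end{theorem}

So the rate is at most $1/(u-1)$, and random codes approach this value as $q\to\infty$. Smaller upper bounds are known for various particular types and alphabets, for instance for frameproof codes whose strength is large compared with $q$ \cite{SWGM}. We show that the rate $1/(u-1)$ is never attained when $u\ge3$.

\begin{theorem}\label{shf}
Let $q\ge2$ and $u\ge3$, and let $\gamma$ be as in Theorem \ref{main}. Then for all sufficiently large $N$,
$$M(N,q;w_1,\ldots,w_t)\le u^2q^{\lceil N/(u-1+\gamma)\rceil}.$$
\end{theorem}

In particular $w$-frameproof codes, which have type $\{1,w\}$, have rate strictly less than $1/w$ for every $w\ge2$ and every $q$.

\subsection{Proof of Theorem \ref{shf}}

We reduce to Theorem \ref{main} by the repeated deletion used in \cite{SMG}. A similar reduction underlies the Johnson-type bound of Shangguan and Ge \cite{SG}.

\begin{proof}[\bf Proof of Theorem \ref{shf}]
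Let $\C$ be separating of the given type. Assume that $w_1$ is the smallest part, so that $u-w_1\ge2$. Put $\ell=\lceil N/(u-1+\gamma)\rceil$. For large $N$ we can fix $u-3$ disjoint blocks of $\ell$ coordinates. Let $V$ be the set of the remaining coordinates. Then $|V|\le(2+\gamma)\ell$, and $|V|\to\infty$ with $N$.

As long as some pattern on a block is carried by at least one but fewer than $u$ of the remaining codewords, delete these codewords. Each pattern causes at most one such step, so at most $(u-1)(u-3)q^\ell$ codewords are deleted. Let $\C'$ be the code that is left.

We claim that there are no distinct $x,y,z\in\C'$ with $x_i\in\{y_i,z_i\}$ for all $i\in V$. Otherwise start with $A=\{x\}$ and $B=\{y,z\}$. For each of the first $w_1-1$ blocks, add to $A$ a new codeword that agrees with $y$ on that block. For each of the other $u-w_1-2$ blocks, add to $B$ a new codeword that agrees with $x$ on that block. A new codeword is always available, since the required pattern is carried by at least $u$ codewords. We end with disjoint sets $A,B$ of sizes $w_1$ and $u-w_1$ that share a symbol at every coordinate. Splitting $B$ into parts of sizes $w_2,\ldots,w_t$ contradicts the separating property.

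If $|\C'|\ge3$, the claim shows that the restrictions of its words to $V$ are distinct and form a $(2,1)$-separating code. In either case Theorem \ref{main} gives $|\C'|\le q^\ell$ for large $N$. Hence $|\C|\le u^2q^\ell$.
\end{proof}

\section{Concluding remarks}

We have shown that acute sets in the cube, and separating codes over any fixed alphabet, are exponentially smaller than the bounds of Theorems \ref{old} and \ref{shfold} allow. Two problems are left open.

The first is to determine $R(2)$. Our proof settles the strict inequality, but the constant it yields is very small and we have not optimized it. Numerically, almost all of the interval between $0.2075$ and $1/2$ remains possible.

The second concerns large alphabets. Along squares of prime powers we now know that $1/2-R(q)=q^{-\Theta(1)}$. It would be interesting to find the exponent, and in particular to decide whether the order $q^{-1/2}$ reached by algebraic geometry codes is optimal.

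\end{document}
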